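\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{op}{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title[Critical behaviour and exact asymptotics for the orthant model]{Critical Behaviour and Exact Asymptotics for the Orthant Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that the cluster of $0$ in the orthant model on $\Z^d$ leaves a cone that has been shifted by $n$. Beekenkamp proved that it is exponentially small above the critical value of the cone. We determine its asymptotics for every $p$ and every $d\geq2$. It equals $1$ up to and including the critical value. Above that value it is $(A+o(1))e^{-\kappa n}$, and $\kappa$ vanishes continuously at the critical value. We also prove, in all dimensions, the conjecture of Holmes and Salisbury that the critical half-orthant cluster is all of $\Z^d$.
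\end{abstract}

\maketitle

\section{Introduction and Main Results}
Let $d\geq2$, let $e_1,\dots,e_d$ be the unit vectors of $\Z^d$, and let $\one$ be their sum. In the orthant model of Holmes and Salisbury \cite{DRE}, each vertex $v$ independently receives arrows to $v+e_1,\dots,v+e_d$ with probability $p$, and arrows to $v-e_1,\dots,v-e_d$ otherwise. The half-orthant model is obtained by giving the positive arrows to all vertices and leaving the negative arrows as they are. We write $\cC_0$ and $\cC_0^*$ for the sets that can be reached from $0$ in the two models. For $p>0$,
\begin{equation}\label{eq:fill}
\cC_0^*=\cC_0+\mathbb{N}_0e_1\quad\text{a.s.}
\end{equation}
Moreover, there is $p_c\in(0,1)$ such that a.s.\ $\cC_0^*=\Z^d$ if $p<p_c$, and $\cC_0^*\neq\Z^d$ if $p>p_c$. These are Theorems 1 and 2 of \cite{Phase}, where it is conjectured that $\cC_0^*=\Z^d$ at $p_c$ as well.

For large $p$ the cluster is confined to a cone. For $0\leq\eta<1$ put
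\[
\cK_\eta:=\{x\in\R^d:x\cdot\one\geq\eta\|x\|_1\},\qquad
\theta_n(p,\eta):=\PP_p\big(\cC_0\not\subset-n\one+\cK_\eta\big),
\]
and let $\tilde p_c(\eta):=\inf\{p:\theta_n(p,\eta)\to0\}$. Then $\tilde p_c(\eta)\geq p_c$, and $\tilde p_c(\eta)<1$ by \cite[Lemma 1]{Shape}. Beekenkamp \cite[Theorem 1]{Bee} used the OSSS inequality to prove that $\theta_n(p,\eta)\leq e^{-cn}$, for some $c>0$, whenever $p>\tilde p_c(\eta)$. This leaves open the true order of $\theta_n$ and the behaviour at the critical value. Our main result settles both.

\begin{thm}\label{thm:main}
Let $d\geq2$, $0\leq\eta<1$ and $0<p<1$.
\begin{enumerate}
\item[(a)] If $p\leq\tilde p_c(\eta)$, then $\theta_n(p,\eta)=1$ for all $n$.
\item[(b)] If $p>\tilde p_c(\eta)$, there are $A(p,\eta),\kappa(p,\eta)\in(0,\infty)$ such that
\[
\theta_n(p,\eta)=\big(A(p,\eta)+o(1)\big)\,e^{-\kappa(p,\eta)n}\qquad\text{as }n\to\infty.
\]
\item[(c)] Set $\kappa(p,\eta):=0$ in case (a). Then $\kappa$ is continuous on $(0,1)\times[0,1)$. There is $c=c(d,\eta)>0$ such that $\kappa(\tilde p_c(\eta)+\varepsilon,\eta)\leq\varepsilon^c$ for all small $\varepsilon>0$.
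\end{enumerate}
\end{thm}

The same proof gives the conjecture of Holmes and Salisbury.

\begin{thm}\label{thm:pc}
Let $d\geq2$. At $p=p_c$ we have $\cC_0^*=\Z^d$ almost surely. Furthermore, $\tilde p_c(0)=p_c$, and $\eta\mapsto\tilde p_c(\eta)$ is continuous on $[0,1)$.
\end{thm}

The second sentence answers Open Problems 1 and 2 of \cite{Bee}. In particular, the corollaries obtained there for $p>\lim_{\eta\downarrow0}\tilde p_c(\eta)$ hold for all $p>p_c$.

For $d=2$ the model is dual to oriented site percolation on the triangular lattice \cite{DRE}. In higher dimensions the dual objects are surfaces \cite{Terraces}, and Theorem \ref{thm:pc} says that no such surface exists at $p_c$. Directional sharpness for bond percolation on oriented graphs was proved by Garet and Marchand \cite{GM}. Like \cite{Bee}, their theorem does not cover the critical value.

Our arguments do not use duality or the theorem of \cite{Bee}. The main step is to show that, at a critical value, a path descends a distance $s$ with probability at least $s^{-C}$. We insert downward steps at pivotal vertices, on many scales, and show that the places of insertion can mostly be read off afterwards. Counting insertions of patterns goes back to Kesten \cite{Kesten}. Recognising a path by rare patterns along it, together with a finite-volume criterion, is an idea used by Junk and Lacoin \cite{JL} for directed polymers. A covering argument then turns the polynomial bound into part (a). Part (b) rests on a renewal decomposition in the spirit of Ornstein--Zernike theory \cite{CI}, but needs no mass gap.

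The exponent in part (c) is not expected to be optimal.

\begin{op}
Determine the order of $\kappa(p,\eta)$ as $p\downarrow\tilde p_c(\eta)$.
\end{op}

Section \ref{sec:prelim} contains notation and two lemmas. The critical behaviour is treated in Section \ref{sec:dich} and the asymptotics in Section \ref{sec:asym}, in both cases for half-spaces. The theorems are deduced in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}
Since $\cK_\eta+e_1\subset\cK_\eta$, the identity \eqref{eq:fill} shows that $\theta_n$ is the same in the two models. From now on we consider only the half-orthant model, with $0<p<1$. A vertex is \emph{open} if it has the negative arrows, which happens with probability $q:=1-p$. Paths always follow arrows. A path \emph{uses} $v$ if it takes a negative step from $v$. We write $x\xrightarrow{V}y$ if some path from $x$ to $y$ uses only vertices of $V$; it may visit other vertices. Let $\tau_V(x):=\PP(0\xrightarrow{V}x)$. We omit $V$ when $V=\Z^d$.

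The function $\tau_V$ is non-decreasing in each coordinate, and the FKG inequality gives $\tau(x+y)\geq\tau(x)\tau(y)$. The pieces of a self-avoiding path use disjoint sets of vertices, so the BK inequality applies to them. See \cite{Grimmett} for both inequalities. We write $\Lambda_r:=[-r,r]^d\cap\Z^d$, and $\partial S$ for the outer vertex boundary of $S$. Constants $c,C\in(0,\infty)$ may change from line to line.

Given $u\in(0,\infty)^d$, we call $u\cdot x$ the \emph{height} of $x$. For $s\in\R$ and $h\in\R^d$ let
\[
\Gamma_s=\Gamma^u_s:=\{x\in\Z^d:u\cdot x<-s\},\qquad
\beta(s):=\sup_{x\in\Gamma_s}\tau(x),\qquad
\chi(h):=\sum_x\tau(x)e^{-h\cdot x}.
\]
The first lemma is a block version of the Hammersley--Simon--Lieb criterion; compare \cite{DCT,GM}.

\begin{lem}\label{lem:crit}
Let $B,S,Y$ be finite sets with $0\in B\subset S$ and $\partial S\subset Y+B$. If
\[
\varphi:=\sum_{y\in Y}\PP\big(B\xrightarrow{S}y+B\big)e^{-h\cdot y}<1,
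\]
then $\chi(h)<\infty$. The set of $(p,h)\in(0,1)\times\R^d$ with $\chi(h)<\infty$ is open.
\end{lem}

\begin{proof}
Let $\chi_m:=\sum_xe^{-h\cdot x}\,\PP(B\to x\text{ in at most }m\text{ steps})<\infty$. Cutting a self-avoiding path at its first vertex outside $S$ gives $\chi_m\leq\sum_{x\in S}e^{-h\cdot x}+\varphi\chi_m$. So $\chi_m$ is bounded. Conversely, if $\chi(h)<\infty$, then $\varphi<1$ for $B=\{0\}$, $S=\Lambda_r$, $Y=\partial S$ and large $r$. This is an open condition on $(p,h)$.
\end{proof}

For $L\in\mathbb{N}$ let $\V=\V_L:=\{x\in\Z^d:x_i\leq L\text{ for all }i\}$. A path that uses only vertices of $\V$ and ends in $\V$ lies in $\V$. The next lemma adapts the coupling behind the strict monotonicity of the edge speed in oriented percolation \cite{Durrett}. Here $x^-$ is the coordinatewise negative part of $x$.

\begin{lem}\label{lem:piv}
For $x\in\V$ and an integer $1\leq m\leq\|x^-\|_1$,
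\[
m\big(\tau_\V(x)-\tau_\V(x-e_1)\big)\leq\sum_{v\in\V,\ v\geq-m\one}\PP\big(v\text{ is pivotal for }0\xrightarrow{\V}x-e_1\big).
\]
\end{lem}

\begin{proof}
Let $A_j$ be the set reached from $0$ by paths in $\V$ with at most $j$ negative steps, with $A_{-1}:=\emptyset$. Fix $0\leq j<m$, and condition on $A_{j-1}$ and the states in it. This determines $F_j:=A_j\setminus A_{j-1}$ and leaves the states in $O:=\V\setminus A_{j-1}$ independent. A point of $O$, such as $x$ or $x-e_1$, is reached from $0$ in $\V$ exactly when it is reached from $F_j$ by a path in $O$.

Since $O-e_1\subset O$, a path in $O$ from $F_j-e_1$ to $x-e_1$ is at least as likely as one from $F_j$ to $x$. So with probability at least $\tau_\V(x)-\tau_\V(x-e_1)$, the point $x-e_1$ is reached in $\V$ from $F_j-e_1$ but not from $0$. Then some vertex of $F_j$ is pivotal. The sets $F_j$ are disjoint, and we sum over $j$.
\end{proof}

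\section{Proof of the Dichotomy}\label{sec:dich}
The aim of this section is the following statement. Throughout the section we normalise $u$ by $u\cdot\one=1$.

\begin{prop}\label{prop:dich}
Either $\inf_s\beta(s)>0$, or $\chi(\lambda u)<\infty$ for some $\lambda>0$.
\end{prop}

\subsection{Lowering a connection}
In this subsection and the next, configurations live on $\V$ and paths lie in $\V$. A \emph{connection} is a pair $\xi=(\omega,x)$ such that $0\to x$ in the configuration $\omega$. Its \emph{pivots} are the vertices used by every path from $0$ to $x$. We number them $v_1,v_2,\dots$ along a self-avoiding such path. Let $C(v)$ be the set reached from $0$ when $v$ is declared closed.

If $i<j$, then $v_j\notin C(v_i)$ and $v_i\in C(v_i)\subset C(v_j)$. So the numbering does not depend on the path, and $v_1,\dots,v_{j-1}$ are the pivots of $(\omega,v_j)$. The \emph{past at $j$} is the pair $(v_j,\omega|_{C(v_j)})$. It determines $j$ and the pasts at all smaller indices.

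Suppose that $v=v_i$ exists and that $C=C(v)$ is finite. Every arrow leaving $C$ starts at $v$. Let $l$ be minimal with $v-e_l\notin C$. Let $B$ consist of the $d$ vertices of a monotone lattice path from $v-e_l$ to $v-\one$, chosen by a fixed rule. Since $C$ is closed under positive steps in $\V$, the sets $C$, $B$ and $(\V\setminus C)-\one$ are disjoint subsets of $\V$. An \emph{$i$-lowering} of $\xi$ is any pair $(\omega',x-\one)$ such that
\[
\omega'=\omega\text{ on }C,\qquad B\text{ is open in }\omega',\qquad \omega'_{y-\one}=\omega_y\text{ for }y\in\V\setminus C.
\]
The remaining states are arbitrary. For a finite set $S$ of indices, an \emph{$S$-lowering} is obtained by lowering at the elements of $S$ in decreasing order.

A \emph{pattern} is a pair $(\sigma,y)$, where $y\in\V$ and $\sigma$ is a configuration on a finite set $D\subset\V$. Its probability is $\PP(\sigma):=\PP(\omega|_D=\sigma)$. We say that $\xi$ \emph{shows} the pattern in an interval $I$ of indices if
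\begin{itemize}
\item $\omega|_D=\sigma$, and $y=v_a$ for some $a\in I$;
\item $D\subset C(v_b)$ for every pivot $v_b$ with $b\geq\max I$.
\end{itemize}
This remains true when $I$ is enlarged. If $v_{\max I}$ exists, it depends only on the past at $\max I$. When $C(y)$ is finite, we call $\hat\sigma:=\omega|_{D\cup C(y)}$ a \emph{completion} of the pattern. The different completions of one pattern define disjoint subevents of $\{\omega|_D=\sigma\}$.

\begin{lem}\label{lem:lower}
The following hold whenever the lowerings and completions involved are defined.
\begin{enumerate}
\item[(a)] An $S$-lowering of $\xi$ is a connection with the same past at $\min S$ as $\xi$. Together with $S$, it determines $\xi$.
\item[(b)] If $\cA$ is an event consisting of connections to a fixed $x$, then the set of their $S$-lowerings has probability $q^{d|S|}\PP(\cA)$.
\item[(c)] Let $\xi$ show $(\sigma,y)$ in $I$, with completion $\hat\sigma$. Let $S\neq\emptyset$ lie to the left of $I$, and $R$ to the right of $I$. There is a pattern $(\hat\sigma,y)^S$, depending only on $\hat\sigma,y,S$ and of probability $q^{d|S|}\PP(\hat\sigma)$, which every $(S\cup R)$-lowering of $\xi$ shows in $[\min S,\max I+d|S|]$.
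\end{enumerate}
\end{lem}

\begin{proof}
Consider one lowering, at $v=v_i$. A self-avoiding path in $\omega$ from $0$ to a point $z\notin C$ stays in $C$ until $v$ and outside $C$ afterwards. Insert $B$ after $v$ and translate the rest by $-\one$. This gives a path in $\omega'$ from $0$ to $z-\one$, which we call the lowered path. In $\omega'$ we still have $C(v)=C$, and $x-\one\notin C$. So $v$ is a pivot with an unchanged past. From $\omega'$ and $i$ we can therefore find $C$, and then $\omega$. Decomposing according to the past at $i$ shows that probabilities are multiplied by $q^d$. Iteration gives (a) and (b).

For (c), let $b>i$, and suppose that $D\subset C(v_a)$ for all pivots with $a\geq b$. Put
\[
D':=(D\cap C)\cup B\cup\big((D\setminus C)-\one\big).
\]
A pivot of the lowering is used by all lowered paths to $x-\one$. So it is one of $v_1,\dots,v_i$, or a vertex of $B$, or $v_a-\one$ with $a>i$. A new pivot $v'$ of index at least $b+d$ is therefore of the form $v_a-\one$ with $a\geq b$. Each point of $D$ is reached in $\omega$ without using $v_a$. Lowering these paths shows that $D'\subset C(v')$ in $\omega'$.

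The lowerings at $R$ do not change the past at $\max I$. We apply the last paragraph to each element of $S$ in turn, starting with the domain of $\hat\sigma$ and $b=\max I$. The resulting partial configuration, together with $v_{\min S}$, is the required pattern. All the sets $C$ and $B$ involved are determined by $\hat\sigma$, $y$ and $S$.
\end{proof}

\subsection{Lowering on many scales}
Lowering at $t$ fixed indices costs a factor $q^{dt}$. We now show that the freedom to choose the indices compensates for almost all of this cost.

\begin{prop}\label{prop:multi}
For every $a\in\mathbb{N}$ there are $\gamma>0$ and $C<\infty$ such that the following holds for all large $n$, uniformly in $L$. Let $x\in\V$ and $F\subset\V$ with $|F|\leq n^a$. Let $\cA$ be the event that $0\to x$ with at least $n$ pivots and that the cluster of $0$ in $\V$ is contained in $F$. If $\PP(\cA)\geq n^{-a}$, then $\tau_\V(x-t\one)\geq n^{-C}$ for some integer $t\geq n^\gamma$.
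\end{prop}

The idea is to keep a list of rare patterns which the original connections show. Lowering turns these into much rarer patterns. If the original connections seldom show the new patterns, then these betray the place of the lowering, and different places contribute almost disjoint events. Otherwise we have found a much rarer list, and this cannot happen on many scales.

\begin{proof}
A \emph{list} is a countable family of patterns with positive weights; repetitions are allowed. Its \emph{cost} is the weighted sum of the probabilities of its entries. The \emph{score} of a connection in $I$ is the total weight of the entries that it shows in $I$. By Markov's inequality, the probability that $(\omega,x)$ is a connection with score at least $1$ is at most the cost.

Put $k:=3^{20}(2d+4)$, $K:=k^5$ and $b:=20(20a+16)$. Choose $t_0$ with $q^{dt_0}\leq k^{-b}$. Let $J$ be maximal with $t_0K^J\leq n$, so that $n\leq K^{2J}$ for large $n$. For $0\leq j\leq J$, partition $\{1,\dots,t_0K^J\}$ into intervals of length $t_0K^j$, said to be of level $j$. An interval of level $j+1$ has $K$ children of level $j$.

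We identify $\cA$ with a set of connections to $x$. We will construct numbers $t_j,m_j,\mu_j,W_j$ and, for each $I$ of level $j$, a set $\cA_I\subset\cA$, families $\cS_I(\xi)$ for $\xi\in\cA_I$, and a list $\cL_I$. Say that a connection \emph{admits} $S$ in $I$ if it is an $(S\cup R)$-lowering of some $\xi\in\cA_I$ with $S\in\cS_I(\xi)$ and $R\subset(\max I,n]$. We require the following.
\begin{enumerate}
\item[(i)] $\cS_I(\xi)$ consists of $m_j$ subsets of $I$, each of size $t_j$. For $\xi\in\cA$, the past at $\max I$ determines whether $\xi\in\cA_I$, and it determines $\cS_I(\xi)$.
\item[(ii)] Every connection admits at most $\mu_j$ sets in $I$.
\item[(iii)] $\cL_I$ has cost at most $W_j$, and gives every $\xi\in\cA_I$ a score of at least $1$ in $I$.
\item[(iv)] The number $\psi_j$ defined by $k^{-\psi_j}=m_jq^{dt_j}/\mu_j$ is at least $b$.
\end{enumerate}
At level $0$ take $\cA_I=\cA$, $\cS_I(\xi)=\{I\}$, $m_0=\mu_0=1$ and $W_0=n^a$. The list $\cL_I$ consists of the patterns with empty domain and $y\in F$, each with weight $1$.

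\smallskip\noindent\emph{The lowered list.}
Suppose that level $j$ has been constructed. Let $\nu:=2$ if $\psi_j<b+1$, and $\nu:=1$ otherwise. Let $I$ be of level $j+1$. A child $I'$ of $I$ is \emph{live} for $\xi$ if $\xi\in\cA_{I'}$. For live children $I_1<I_2$ put
\[
\cS(\xi;I_1,I_2):=\begin{cases}\cS_{I_1}(\xi)&\text{if }\nu=1,\\
\{S_1\cup S_2:S_1\in\cS_{I_1}(\xi),\ S_2\in\cS_{I_2}(\xi)\}&\text{if }\nu=2.\end{cases}
\]
Consider children $I_1<I_2<I_3$ and an entry $(\sigma,y)$ of $\cL_{I_3}$, of weight $w$. Consider a completion $\hat\sigma$ that arises from some $\xi\in\cA_{I_1}\cap\cA_{I_2}$ showing this entry in $I_3$. By (i), $\cS(\xi;I_1,I_2)$ is determined by $(\hat\sigma,y)$. For each such triple, entry and completion, and each $S$ in this family, form the entry $(\hat\sigma,y)^S$ with weight $w/(k^2\mu_j^\nu)$. Call the resulting list $\cL_I^*$. Since completions are disjoint, its cost is at most
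\[
K^3W_j\big(m_jq^{dt_j}/\mu_j\big)^\nu\leq K^3k^{-b}W_j.
\]

\noindent\emph{The next level.}
Split the children of $I$ into $k^4$ groups of $k$ consecutive children. A group is \emph{full} for $\xi$ if at least $2d+3$ of its members are live. A pair $(\xi,I)$ with a live child is of
\begin{itemize}
\item type 1 if there are fewer than $2k^3$ full groups;
\item type 2 if it is not of type 1 and $\cL_I^*$ gives $\xi$ a score of at least $1$ in $I$;
\item type 3 otherwise.
\end{itemize}
The type is determined by the past at $\max I$. Split the sum $\sum_{I'}\PP(\cA_{I'})$ over all intervals of level $j$ according to the type of the parent. Select a type that accounts for at least a third of it. For every $I$ of level $j+1$, let $\cA_I$ be the set of $\xi$ for which $(\xi,I)$ has the selected type.

If type 2 is selected, put $\cL_I:=\cL_I^*$ and $W_{j+1}:=K^3k^{-b}W_j$. Otherwise let $\cL_I$ be the union of the lists of the children, and put $W_{j+1}:=KW_j$. This gives (iii).

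If type 1 or 2 is selected, let $\cS_I(\xi)$ be the family of the first live child. Then (i), (ii) and (iv) hold with
\[
t_{j+1}=t_j,\qquad m_{j+1}=m_j,\qquad\mu_{j+1}=K\mu_j,\qquad\psi_{j+1}=\psi_j+5.
\]
If type 3 is selected, let $\cS_I(\xi)$ be the union of the families $\cS(\xi;I_1,I_2)$ over the first $2k^3$ full groups, where $I_1,I_2$ are the first two live members of the group. We claim that we may take
\[
t_{j+1}=\nu t_j,\qquad m_{j+1}=2k^3m_j^\nu,\qquad\mu_{j+1}=2k^2\mu_j^\nu,\qquad\psi_{j+1}=\nu\psi_j-1.
\]
Only (ii) needs proof. Fix a connection $\xi^*$ that admits some set in $I$. Each group contains at most $k^2\mu_j^\nu$ admitted sets. Indeed, there are at most $k^2$ choices of $I_1,I_2$, and then at most $\mu_j$ choices of $S\cap I_1$. If $\nu=2$, we undo the lowering at $S\cap I_1$ by Lemma \ref{lem:lower}(a), and are left with at most $\mu_j$ choices of $S\cap I_2$.

Let $G'$ be the last group that contains an admitted set, and let $\xi'\in\cA_I$ witness this. Let $S$ be an admitted set in an earlier group $G$, with witness $\xi$. Let $I_3$ be the third live member of $G$ for $\xi$. At least $2d$ members of $G$ follow $I_3$, and $|S|\leq2|I_3|$, so $\max I_3+d|S|\leq\max G$. By (iii) and Lemma \ref{lem:lower}(c), $\xi^*$ shows in $G$ entries of $\cL_I^*$ formed with this $S$, of total weight at least $1/(k^2\mu_j^\nu)$. The connections $\xi^*$ and $\xi'$ have the same past at $\max G$, so $\xi'$ shows these entries too. But the score of $\xi'$ is less than $1$. Hence the groups before $G'$ together contain fewer than $k^2\mu_j^\nu$ admitted sets. This proves (ii).

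\smallskip\noindent\emph{Counting the levels.}
Let $J_1$ and $J_2$ be the numbers of steps at which types 1 and 2 were selected. Let $\delta_j$ be the average of $\PP(\cA_I)/\PP(\cA)$ over the intervals of level $j$. We always have $\delta_{j+1}\geq\delta_j/3$. A pair of type 1 has at most $(2d+4)k^4$ live children, so $\delta_{j+1}\geq3^{19}\delta_j$ when this type is selected. Thus $1\geq\delta_J\geq3^{20J_1-J}$, and $J_1\leq J/20$. By (iii) at level $J$,
\[
3^{-J}n^{-a}\leq\delta_J\PP(\cA)\leq W_J\leq n^aK^{3J}k^{-bJ_2}.
\]
Hence $bJ_2\leq(20a+16)J$, that is, $J_2\leq J/20$.

Let $J'$ be the number of steps of type 3 with $\nu=2$. Such a step increases $\psi_j$ by at most $b$, so
\[
0\leq\psi_J\leq\psi_0+5(J_1+J_2)-(J-J_1-J_2-J')+bJ'\leq\psi_0-\tfrac25J+(b+1)J'.
\]
For large $n$ it follows that $t_J=t_02^{J'}\geq n^\gamma$ with some $\gamma>0$, and that $\psi_J\leq CJ$. Finally, apply Lemma \ref{lem:lower}(b) at level $J$ for each $S$, and sum over $S$. By (i) and (ii),
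\[
\mu_J\,\tau_\V(x-t_J\one)\geq m_Jq^{dt_J}\delta_J\PP(\cA).
\]
So $\tau_\V(x-t_J\one)\geq k^{-\psi_J}3^{-J}n^{-a}\geq n^{-C}$.
\end{proof}

\subsection{Descents of polynomial probability}

\begin{prop}\label{prop:descent}
Suppose that $\chi(\lambda u)=\infty$ for all $\lambda>0$. There is $C_1<\infty$ such that for all large $s$, with $r:=s^{C_1}$, some $z\in\Gamma_s$ satisfies $\tau_{\Lambda_r}(z)\geq1/r$.
\end{prop}

\begin{proof}
Take $\gamma$ from Proposition \ref{prop:multi} with $a=4d$. Put $n:=\lceil s^{\max(4,3/\gamma)}\rceil$, $L:=n^2$ and $F:=\V_L\setminus\Gamma_s$. Since $u$ has positive coordinates, $F\subset\Lambda_{CL}$. Let $\Pi:=\PP(0\xrightarrow{\V}\Gamma_s)$. Stopping a path when it enters $\Gamma_s$, we see that it suffices to prove $\Pi\geq L^{-C}$. So assume that $\Pi\leq L^{-2d}$.

By Lemma \ref{lem:crit} we have $\varphi\geq1$ for $h=u/s$, $B=\{0\}$, $S=\{x\in\Lambda_{L-1}:-s\leq u\cdot x\leq s^2\}$ and $Y=\partial S$. The points of $Y$ with height above $s^2$ contribute at most $CL^de^{-s}$. Those in $\Gamma_s$ contribute at most $CL^d\Pi$. So there is $x$ with
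\[
\|x\|_\infty=L,\qquad u\cdot x\leq s^2,\qquad\tau_\V(x)\geq cL^{-d}.
\]
In particular $\|x^-\|_1\geq cL$.

Let $N_i$ be the number of pivots of $(\omega,x-ie_1)$, with $N_i=0$ if this is not a connection. For $t=\lceil s^3\rceil$ we have $\tau_\V(x-te_1)\leq\Pi\leq\tau_\V(x)/2$. Summing Lemma \ref{lem:piv}, with $cL\leq m\leq L$, gives
\[
\sum_{i=1}^t\EE\big[N_i\wedge|\Lambda_L|\big]\geq cL\,\tau_\V(x).
\]
Some term is therefore at least $2n\tau_\V(x)$. Since $\PP(N_i>0)\leq\tau_\V(x)$, this $i$ satisfies
\[
\PP(N_i\geq n)\geq n\tau_\V(x)/|\Lambda_L|\geq2L^{-2d}.
\]
The cluster of $0$ in $\V$ leaves $F$ with probability at most $\Pi\leq L^{-2d}=n^{-4d}$. So Proposition \ref{prop:multi} applies to $x-ie_1$. As $n^\gamma\geq s^3$, the lowered point lies in $\Gamma_s$, and $\Pi\geq n^{-C}$.
\end{proof}

\subsection{Growth of covered bodies}
We now prove Proposition \ref{prop:dich}. Assume for a contradiction that
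\begin{equation}\label{eq:contra}
\beta(s)\to0\quad\text{as }s\to\infty,\qquad\text{and}\qquad\chi(\lambda u)=\infty\quad\text{for all }\lambda>0.
\end{equation}
We will show that the cluster spreads sideways faster than any power of the height that it gains. It then meets the descents of Proposition \ref{prop:descent}.

Let $\pi(x):=x-(u\cdot x)\one$ be the projection onto $u^\perp$, and let $\LL$ be the lattice $\pi(\Z^d)$. A vertex $x$ is \emph{over} $A\subset u^\perp$ if $\pi(x)\in A$. The heights of the vertices over a point of $\LL$ form a coset of $\Z$. A \emph{body} is a compact symmetric convex set $Q\subset u^\perp$ that contains $\pi([-2,2]^d)$. Its volume is $|Q|$. We have $u^\perp=\LL+Q/4$ and $\#(Q\cap\LL)\geq c|Q|$. By comparing volumes, a subset of $KQ$ whose non-zero differences avoid $Q$ has at most $(2K+1)^{d-1}$ points. So any subset of $KQ$ is covered by that many translates of $Q$ centred in the subset.

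For $A,A'\subset u^\perp$ and $J=[s,s']$ we define two events. In both, paths may use only vertices with height in $J$.
\begin{itemize}
\item $\mathrm{All}(A,A',J)$: every vertex over $A$ of height at most $s$ is connected to every vertex over $A'$ of height at least $s'$.
\item $\mathrm{Some}(A,A',J)$: some vertex over $A$ of height at least $s$ is connected to some vertex over $A'$ of height at most $s'$.
\end{itemize}
Both events increase with $J$. For consecutive intervals $J_1,J_2,J_3$,
\begin{equation}\label{eq:chain}
\mathrm{All}(A_0,A_1,J_1)\cap\mathrm{Some}(A_1,A_2,J_2)\cap\mathrm{All}(A_2,A_3,J_3)\subset\mathrm{All}(A_0,A_3,J_1\cup J_2\cup J_3).
\end{equation}
Disjoint intervals give independent events. So the events can be \emph{amplified}: if one of them has probability at least $\delta$ for $(A,A',J)$, then it has probability at least $1-(1-\delta)^m$ for $(A+a,A'+a,J')$, whenever $a\in\LL$ and $|J'|\geq m(|J|+2)$.

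For a body $Q$ and $t\geq2$, call $(Q,t)$ \emph{covered} if $\PP(\mathrm{All}(Q,Q+z,[0,t]))\geq1/2$ for some $z\in\LL$. Positive steps alone show that a fixed body is covered for all large $t$.

Let $\mathrm{Drop}(A,A',s,t)$ be the event that some vertex over $A$ of height at least $s$ is connected to some vertex over $A'$ of height at most $s-3t$. If $(Q,t)$ is covered, then for all $a,b\in\LL$ and $s\in\R$,
\begin{equation}\label{eq:drop}
\PP\big(\mathrm{Drop}(Q+a,Q+b,s,t)\big)\leq4\beta(t-6).
\end{equation}
To see this, intersect the event with
\[
\mathrm{All}(Q+a-z,Q+a,[s-t-2,s])\quad\text{and}\quad\mathrm{All}(Q+b,Q+b+z,[s-3t,s-2t+2]).
\]
On the intersection, a fixed vertex of height above $s-t-3$ is connected to a fixed vertex of height below $s-2t+3$. The FKG inequality gives \eqref{eq:drop}.

\begin{lem}\label{lem:upper}
Under \eqref{eq:contra} there is $\alpha<\infty$ such that $|Q|\leq t^\alpha$ for all covered pairs $(Q,t)$ with $t$ large.
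\end{lem}

\begin{proof}
Take $z$ and $r$ from Proposition \ref{prop:descent} with $s=3t+1$. There are at least $c|Q|/r^d$ vertices $x$ over $Q$, with heights in $[0,1)$, for which the boxes $x+\Lambda_r$ are disjoint. Using only its own box, each is connected to $x+z$ with probability at least $1/r$. If $|Q|\geq Cr^{d+1}$, then $\mathrm{Drop}(Q,Q+\pi(z),0,t)$ has probability at least $1/2$. For large $t$ this contradicts \eqref{eq:drop}.
\end{proof}

\begin{lem}\label{lem:grow}
Assume \eqref{eq:contra}. There is $C_0\geq2$, and for every integer $R\geq2$ there is $C_R\geq1$, with the following property. Let $(Q,t)$ be covered, let $M\geq1$, and suppose that
\begin{equation}\label{eq:nodrop}
\PP\big(\mathrm{Drop}(Q,4RQ,-M,M)\big)\leq1/C_R.
\end{equation}
Then there is a body $Q'\subset3dRQ$ with $|Q'|\geq R|Q|$ such that $(Q',\,C_0t\log R+C_RM)$ is covered.
\end{lem}

\begin{proof}
Put $V:=(6R+1)^{d-1}$, choose $h\geq1$ with $Ve^{-h}\leq1/3$, and let $\delta:=1/(3e^5V(h+6))$. Call $y\in\LL$ a \emph{link} if
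\[
\PP\big(\mathrm{Some}(Q,Q+y,[-5M,(h+1)M])\big)\geq\delta.
\]
Paths of length zero show that all points of $Q\cap\LL$ are links.

We construct links $y_1=0,y_2,\dots,y_R$ with $y_{i+1}\in(X_i+Q)\setminus X_i$, where $X_i:=\bigcup_{l\leq i}(y_l+2Q)$. Note that then $X_i\subset(3i-1)Q$. Given $y_1,\dots,y_i$, let
\[
B:=\{x\text{ over }Q:|u\cdot x|\leq M\},\qquad S:=\{x\text{ over }X_i:-5M\leq u\cdot x\leq hM\}.
\]
Let $Y$ be a maximal subset of $\partial S$ whose non-zero differences avoid $B$. Then $\partial S\subset Y+B$, and an interval of length $M$ contains the heights of at most $V$ points of $Y$. Since $\chi(u/M)=\infty$, the corresponding sum in Lemma \ref{lem:crit} is at least $1$. The points of height above $hM$ contribute at most $1/3$. By \eqref{eq:nodrop}, those of height below $-5M$ contribute at most $Ve^6/C_R\leq1/3$, if $C_R$ is large. So one of the remaining points $y$ satisfies $\PP(B\xrightarrow{S}y+B)\geq\delta$. We take $y_{i+1}:=\pi(y)$.

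The set $X:=X_R$ is compact and path-connected. It contains $R$ disjoint translates of $Q$, one of which is $Q$. Let $m:=d-1$, and choose $w_1,\dots,w_m\in X$ with maximal $|\det(w_1,\dots,w_m)|$. By Cramer's rule, $X$ is contained in
\[
Q':=\Big\{\sum_is_iw_i:|s_i|\leq1\Big\}.
\]
So $Q'$ is a body with $|Q'|\geq R|Q|$ and $Q'\subset3dRQ$.

Let $\gamma_i:[0,1]\to X$ be a curve from $0$ to $w_i$, extended to $[0,\infty)$ by $\gamma_i(s+1)=\gamma_i(s)+w_i$. In the basis $w_1,\dots,w_m$, the map $G(s):=\sum_i\gamma_i(s_i)$ satisfies $\|G(s)-s\|_\infty\leq2m$. For $v\in[2m,2m+6]^m$, the map $s\mapsto v+s-G(s)$ sends $[0,4m+6]^m$ to itself. By Brouwer's theorem, $v=G(s)$ for some $s$ in this cube. Hence the sums of $k_0:=m(4m+6)$ elements of $X$ fill a translate of $3Q'$. In particular they fill $w+2Q'$ for some $w\in\LL$.

A point of $2k_0Q\cap\LL$ is a sum of $4k_0$ points of $Q\cap\LL$, as one sees by rounding equally spaced points on a segment. So every point of $w+(2Q'\cap\LL)$ is a sum of $k:=5k_0$ links.

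Cover $Q'\cap\LL$ by at most $(6dR+1)^{d-1}$ sets $Q+a$ with $a\in Q'\cap\LL$. For two centres $a$ and $b$, write $w+b-a$ as a sum of $k$ links. Let $z$ witness that $(Q,t)$ is covered, and put $z':=w+(k+1)z$. Alternate $k+1$ events $\mathrm{All}$, each with displacement $z$, with the $k$ events $\mathrm{Some}$ of these links. By \eqref{eq:chain}, together they imply $\mathrm{All}$ from $Q+a$ to $Q+b+z'$.

Over all $a$ and $b$, at most $CR^{2d}$ events are involved. By amplification they hold simultaneously with probability at least $1/2$, if we use consecutive intervals of length $Ct\log R$ for the events $\mathrm{All}$, and of length $C\delta^{-1}hM\log R$ for the events $\mathrm{Some}$. They then imply $\mathrm{All}$ from $Q'$ to $Q'+z'$. Enlarging $C_R$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dich}]
Assume \eqref{eq:contra}. Fix $R$ so large that $T:=2C_0\log R$ satisfies $R\geq2T^{\alpha+1}$. Then fix $i_0\geq1$ with $2^{i_0}\geq C_R^{\alpha+1}$.

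Let $(Q_0,t)$ be covered, so that $(Q_0,C_Rt)$ is covered too. We apply Lemma \ref{lem:grow} $i_0$ times, always with $M=t$. This gives covered pairs $(Q_i,T^iC_Rt)$ with $|Q_i|\geq R^i|Q_0|$ and $Q_i\subset(3dR)^iQ_0$. To check \eqref{eq:nodrop}, note that $4RQ_i\cap\LL$ is covered by a number of lattice translates of $Q_0$ that depends only on $d$, $R$ and $i_0$. So \eqref{eq:nodrop} follows from \eqref{eq:drop} for $(Q_0,t)$ as soon as $t\geq t_*$, where $t_*$ does not depend on $Q_0$.

With $t':=T^{i_0}C_Rt\geq2t$ we obtain $|Q_{i_0}|/(t')^{\alpha+1}\geq|Q_0|/t^{\alpha+1}$. Repeating the procedure gives covered pairs $(Q,t)$ with $t\to\infty$ and $|Q|\geq ct^{\alpha+1}$. This contradicts Lemma \ref{lem:upper}.
\end{proof}

\section{Proof of the Exact Asymptotics}\label{sec:asym}
\subsection{The decay rate}
For any $u\in(0,\infty)^d$ define
\[
\kappa(p,u):=\inf_{x:\,u\cdot x<0}\frac{\log\tau(x)}{u\cdot x}\in[0,\infty).
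\]
Thus $\tau(x)\leq e^{\kappa(p,u)\,u\cdot x}$ for all $x$.

\begin{lem}\label{lem:rate}
For $\lambda>0$ we have $\chi(\lambda u)<\infty$ if and only if $\lambda<\kappa(p,u)$. The function $\kappa(p,u)$ is jointly continuous. If $\kappa(p,u)=0$, then $\inf_s\beta(s)>0$.
\end{lem}

\begin{proof}
If $\chi(\lambda u)<\infty$, then $\tau(x)^k\leq\tau(kx)\leq\chi(\lambda u)e^{k\lambda u\cdot x}$ for all $k$, so $\kappa\geq\lambda$. The openness in Lemma \ref{lem:crit} makes this inequality strict. With Proposition \ref{prop:dich}, this proves the last assertion.

If $\kappa>0$, then $\beta(s)\to0$, so $\chi(\lambda_0u)<\infty$ for some $\lambda_0\in(0,\kappa)$. By openness, $\tau(x)\leq Ce^{\lambda_0u\cdot x-c\|x\|_1}$. Take a weighted geometric mean of this bound with $\tau(x)\leq1$ or with $\tau(x)\leq e^{\kappa u\cdot x}$. This gives $\chi(\lambda u)<\infty$ for all $\lambda\in(0,\kappa)$.

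Openness now shows that $\kappa$ is lower semicontinuous. It is upper semicontinuous by its definition, because $\tau=\sup_r\tau_{\Lambda_r}$ and each $\tau_{\Lambda_r}(x)$ is continuous in $p$.
\end{proof}

In the rest of this section $\kappa(p,u)>0$, and we rescale $u$ so that $\kappa(p,u)=1$. Put $\ell:=\|u\|_\infty$.

\begin{prop}\label{prop:asym}
As $s\to\infty$ in the group $u\cdot\Z^d$, the quantity $e^s\,\PP(0\to\Gamma_s)$ converges to a limit in $(0,\infty)$.
\end{prop}

Order $\Z^d$ by height, breaking ties lexicographically. This total order $\prec$ is translation invariant. Let $H:=\{x:x\preceq0\}$, and put
\[
\rho(s):=\PP(0\xrightarrow{H}\Gamma_s),\qquad M_s:=|\cC_0^*\cap\Gamma_s|,\qquad g(s):=\EE M_s.
\]
By Lemma \ref{lem:rate},
\begin{equation}\label{eq:g}
g(s)\leq\chi(\lambda u)e^{-\lambda s}<\infty\qquad(s\in\R,\ 0<\lambda<1).
\end{equation}
We also need the tree-graph inequality of Aizenman and Newman \cite{AN}, in the form
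\begin{equation}\label{eq:tree}
\PP(0\to x,\ 0\to y)\leq q^{-2}\sum_z\tau(z)\tau(x-z)\tau(y-z).
\end{equation}
To obtain it, take self-avoiding paths to $x$ and to $y$, and let $z$ be the last vertex of the second path that lies on the first. The three pieces use disjoint sets, except that both pieces from $z$ may use $z$. Declare $z$ open for these two pieces and apply the BK inequality.

\subsection{Bounds up to constants}

\begin{lem}\label{lem:const}
For $s\geq0$ we have $ce^{-s}\leq\rho(s)\leq\PP(0\to\Gamma_s)\leq g(s)\leq Ce^{-s}$.
\end{lem}

\begin{proof}
For $\varepsilon>0$ there is $x$ with $u\cdot x<0$ and $\tau(x)\geq e^{(1+\varepsilon)u\cdot x}$. Since $\tau(y+kx)\geq\tau(y)\tau(x)^k$,
\begin{equation}\label{eq:super}
g(s+t)\geq c_\varepsilon e^{-(1+\varepsilon)t}g(s)\qquad(s\in\R,\ t\geq0).
\end{equation}
Cutting a path where it enters $\Gamma_s$ gives
\begin{equation}\label{eq:sub}
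g(s+t)\leq g(s)g(t-\ell)\qquad(s,t\geq0).
\end{equation}
Hence $c_\varepsilon e^{-(1+\varepsilon)kt}\leq g(t-\ell)^k$ for all $k$. So $g(s)\geq e^{-s-\ell}$ for $s\geq0$.

Sum \eqref{eq:tree} over $x,y\in\Gamma_s$, and group the points $z$ by the integer part $j$ of $s+u\cdot z$. This gives
\[
\EE M_s^2\leq q^{-2}\sum_{j\in\Z}g(s-j-1)g(j)^2.
\]
For $j\geq0$ the summand is at most $Ce^{5j/4}g(s)e^{-3j/2}$, by \eqref{eq:super} and \eqref{eq:g}. For $j<0$ it is at most $Ce^{-3|j|/4}g(s)e^{|j|/2}$, by \eqref{eq:sub} and \eqref{eq:g}. Thus $\EE M_s^2\leq Cg(s)$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:second}
\PP(0\to\Gamma_s)\geq cg(s)\geq ce^{-s}.
\end{equation}

If $0\xrightarrow{H}\Gamma_s$, we can select a point $y\in\Gamma_s$ reached in this way by looking only at states outside $\Gamma_s$. As $y+H\subset H\cap\Gamma_s$, we get $\rho(s+t)\geq\rho(s)\rho(t)$. With \eqref{eq:g} this implies $\rho(s)\leq e^{-s}$.

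The first vertex used by a path from $0$ has non-negative height. Cutting a self-avoiding path at the $\prec$-largest vertex that it uses therefore gives
\[
\PP(0\to\Gamma_s)\leq\sum_{y:\,u\cdot y\geq0}\tau(y)\rho(s+u\cdot y)\leq e^{-s}\sum_{y:\,u\cdot y\geq0}\tau(y)e^{-u\cdot y}\leq\chi(u/2)e^{-s}.
\]
By \eqref{eq:second}, $g(s)\leq Ce^{-s}$. Also by \eqref{eq:second}, there is a finite set $F$, independent of $s$, such that the terms with $y\notin F$ in the first sum add up to at most $\PP(0\to\Gamma_s)/2$. Hence $\PP(0\to\Gamma_s)\leq2|F|\rho(s)$.
\end{proof}

\subsection{Renewal}
Let $V$ be $H$ or $\Z^d$. A vertex $w\prec0$ is a \emph{$V$-gate} if it is the $\prec$-least vertex that can be reached from $0$ using only vertices of $V$ that are $\succ w$. In that case, a path from $0$ that uses only vertices of $V$ and visits $w+H$ must first enter this set at $w$.

For $v\succ w$, say that $v$ \emph{leads to} $w$ if $v\to w$ using only vertices $y$ with $w\prec y\preceq v$. A gate $w$ is \emph{primitive} if no gate $v\succ w$ leads to it. The event that $w$ is a primitive $V$-gate depends only on the vertices $\succ w$. Let $f_V(w)$ be its probability, and let $U:=\sum_{k\geq0}f_H^{*k}$.

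Given a set $T$, call a gate $w$ \emph{successful} if all points of $T$ are $\prec w$ and $w\xrightarrow{w+H}T$. By the entrance property, all successful gates lie on a single path from $0$ to $T$. By the same property, if $w$ is successful, then a gate $v\succ w$ is successful exactly when it leads to $w$. So if there are successful gates, exactly one of them is primitive, namely the largest. Let $R_V(T)$ be the probability that $0\xrightarrow{V}T$ with no successful gate. By independence,
\begin{equation}\label{eq:renew}
\PP(0\xrightarrow{V}T)=R_V(T)+\sum_{w:\,T\prec w}f_V(w)\,\PP(0\xrightarrow{H}T-w).
\end{equation}

\begin{lem}\label{lem:U}
We have $\PP(x\text{ is an $H$-gate})\leq U(x)\leq\tau(x)$. The support of $f_H$ generates the group $\Z^d$.
\end{lem}

\begin{proof}
Take $V=H$ and $T=\{x\}$ with $x\prec0$. If $x$ is a primitive gate, no gate is successful. So $R_H(\{x\})\geq f_H(x)$, and \eqref{eq:renew} gives $\tau_H(x)\geq\sum_{w\succeq x}f_H(w)\tau_H(x-w)$. Iteration gives $U\leq\tau_H\leq\tau$.

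If $x$ is a gate that is not primitive, then some primitive gate $w$ leads to it. In the configuration translated by $-w$, the point $x-w$ is then an $H$-gate. So $a(x):=\PP(x\text{ is an $H$-gate})$ satisfies $a\leq f_H+f_H*a$. An $H$-gate can exist only if $0$ is open, so its height is at most $-\ell$. The iteration of the inequality therefore terminates, and $a\leq U$.

Let $e$ be the $\prec$-largest of $e_1,\dots,e_d$, and let $y\in-\mathbb{N}_0^d$. Open a monotone path from $0$ to $y$, including its endpoints. Close the other vertices of the finite set $H\cap(y-\one+\mathbb{N}_0^d)$. Then $y-e$ is an $H$-gate. So $U>0$ on $-e-\mathbb{N}_0^d$, and this set generates $\Z^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asym}]
For $s\geq0$ put $Z_V(s):=e^s\,\PP(0\xrightarrow{V}\Gamma_s)$ and $z_V(s):=e^sR_V(\Gamma_s)$, and let both vanish for $s<0$. Define the measures
\[
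F_V:=\sum_wf_V(w)e^{-u\cdot w}\delta_{-u\cdot w},\qquad\cU:=\sum_{k\geq0}F_H^{*k}.
\]
Then \eqref{eq:renew} reads
\begin{equation}\label{eq:Z}
Z_V=z_V+F_V*Z_H.
\end{equation}
By Lemma \ref{lem:const}, $c\leq Z_V\leq C$ on $[0,\infty)$. Hence $F_V$ is a finite measure.

Let $E$ be the set of points of $\Gamma_s$ reached from $0$ using only $V\setminus\Gamma_s$. It is non-empty exactly when $0\xrightarrow{V}\Gamma_s$, and it is disjoint from $\Gamma_{s+\ell}$. Moreover, $\PP(|E|>K)\leq g(s)/K\leq Ce^{-s}/K$. The states outside $\Gamma_s$ determine $E$, and also whether some gate is successful for $\Gamma_s$.

Given these states, suppose that $1\leq|E|\leq K$, and let $w$ be the least point of $E$. With probability at least $p^K$, all other points of $E$ are closed. Then no further vertex is reached by using vertices $\succ w$, so $w$ is a gate. No point of $\Gamma_s$ that is $\succ w$ is a gate. Hence a gate that leads to $w$ is successful for $\Gamma_s$. So $w$ is primitive if no gate is successful. We conclude that
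\[
z_V(s)\leq p^{-K}F_V\big((s,s+\ell]\big)+C/K,
\]
and therefore $z_V(s)\to0$. With Lemma \ref{lem:U}, the same construction gives
\[
p^K\big(Z_H(s)-C/K\big)\leq\cU\big((s,s+\ell]\big)\leq e^{s+\ell}g(s).
\]
Taking $K$ large, we see that $\cU((s,s+\ell])$ is bounded away from $0$ and $\infty$.

In terms of Laplace transforms, $\sum_k\widehat{F_H}(\varepsilon)^k$ is thus of order $1/\varepsilon$ as $\varepsilon\downarrow0$. So $1-\widehat{F_H}(\varepsilon)$ is of order $\varepsilon$. This means that $F_H$ is a probability measure with finite mean. In particular,
\begin{equation}\label{eq:prob}
\sum_wf_H(w)e^{-u\cdot w}=1.
\end{equation}
By \eqref{eq:Z} we have $Z_H=\cU*z_H$. Since $\cU([0,s])\int_0^sz_H\leq\int_0^{2s}Z_H\leq Cs$, the function $z_H$ is integrable.

We finish by smoothing, as in \cite{Goldie}. For $\varepsilon>0$, the function $s\mapsto\int_{s-\varepsilon}^sz_H$ is directly Riemann integrable. By Lemma \ref{lem:U}, the support of $F_H$ generates $u\cdot\Z^d$. We apply the key renewal theorem \cite[Section XI.1]{Feller}.

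If $u\cdot\Z^d$ is dense, then $\varepsilon^{-1}\int_{s-\varepsilon}^sZ_H$ converges to a limit that does not depend on $\varepsilon$. As $e^{-s}Z_H(s)$ is non-increasing on $[0,\infty)$, $Z_H(s)$ converges too. If $u\cdot\Z^d=\varepsilon\Z$, then $\int_s^{s+\varepsilon}Z_H=(e^\varepsilon-1)Z_H(s)$ for $s\in\varepsilon\mathbb{N}$, and this converges along $\varepsilon\mathbb{N}$. In both cases, \eqref{eq:Z} with $V=\Z^d$ and dominated convergence show that $Z_{\Z^d}$ converges along $u\cdot\Z^d$. The limit is positive and finite by Lemma \ref{lem:const}.
\end{proof}

A cone has several faces, so we need to know that two of them are rarely both crossed.

\begin{lem}\label{lem:two}
If $u\neq u'$ and $\kappa(p,u)=\kappa(p,u')=1$, then $\PP(0\to\Gamma^u_s,\ 0\to\Gamma^{u'}_s)=o(e^{-s})$.
\end{lem}

\begin{proof}
Let $\bar u:=(u+u')/2$. Then $\tau(x)\leq e^{\bar u\cdot x}$, so $\kappa(p,\bar u)\geq1$. Suppose that equality holds. Let $f$ be the function $f_H$ for the direction $\bar u$, and put $\hat f(h):=\sum_wf(w)e^{-h\cdot w}$. By \eqref{eq:prob}, $\hat f(\bar u)=1$. By Lemma \ref{lem:U}, $\sum_k\hat f(\lambda u)^k\leq\chi(\lambda u)<\infty$ for $0<\lambda<1$. So $\hat f(u)\leq1$, and likewise $\hat f(u')\leq1$. This is impossible, because the support of $f$ spans $\R^d$ and so $\hat f$ is strictly convex.

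Hence $\kappa(p,\bar u)>1$, and $\chi(\lambda(u+u'))<\infty$ for some $\lambda\in(\frac12,1)$. By \eqref{eq:tree} and \eqref{eq:g}, the probability in question is at most $q^{-2}\chi(\lambda u)\chi(\lambda u')\chi(\lambda(u+u'))e^{-2\lambda s}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:pc}}\label{sec:end}
We first note a zero-one law. Consider a translation invariant, increasing property of subsets of $\Z^d$. The cluster of $e_1$ is contained in $\cC_0^*$. So the event that $\cC_0^*$ has the property contains its own translate by $e_1$. It is therefore a.s.\ invariant under this translation, and has probability $0$ or $1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\sigma\in\{-1,1\}^d$, let $u_\sigma$ be the multiple of $\one-\eta\sigma$ with $u_\sigma\cdot\one=1$. It has positive coordinates and depends continuously on $\eta$. Since $\|x\|_1=\max_\sigma\sigma\cdot x$,
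\[
\Z^d\setminus(-n\one+\cK_\eta)=\bigcup_\sigma\Gamma_n^{u_\sigma}.
\]
Define $\kappa(p,\eta):=\min_\sigma\kappa(p,u_\sigma)$. By Lemma \ref{lem:rate} it is continuous. It is also non-decreasing in $p$.

Suppose that $\kappa(p,u_\sigma)=0$ for some $\sigma$. By Lemma \ref{lem:rate}, the heights in $\cC_0^*$ are then unbounded below with positive probability. By the zero-one law this holds a.s., so $\theta_n=1$ for all $n$.

Suppose that $\kappa=\kappa(p,\eta)>0$. By Lemma \ref{lem:const}, the vectors with $\kappa(p,u_\sigma)>\kappa$ contribute $o(e^{-\kappa n})$ to $\theta_n$. For each of the other distinct vectors, apply Proposition \ref{prop:asym} with $u=\kappa u_\sigma$ and $s=\kappa n=u\cdot n\one$. Lemma \ref{lem:two} and inclusion--exclusion give $\theta_n=(A+o(1))e^{-\kappa n}$ with $A\in(0,\infty)$.

Thus $\theta_n\to0$ exactly when $\kappa(p,\eta)>0$. The set of such $p\in(0,1)$ is open and increasing, so it equals $(\tilde p_c(\eta),1)$. This proves (a), (b) and the continuity in (c).

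At $p=\tilde p_c(\eta)$, Proposition \ref{prop:descent} applies to some $u_\sigma$. Choose $s$ there so that $r=s^{C_1}=\varepsilon^{-1/d}$. Raising $p$ by $\varepsilon$ amounts to closing each open vertex independently with probability $\varepsilon/q$. So at $p+\varepsilon$ we have $\tau(z)\geq(1-\varepsilon/q)^{|\Lambda_r|}/r\geq c/r$. Hence $\kappa(p+\varepsilon,\eta)\leq C(\log r)/s$, which completes (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pc}]
Let $0<p\leq\tilde p_c(0)$. By Lemma \ref{lem:rate}, there are $\delta>0$ and points $x$ with $\one\cdot x\to-\infty$ and $\tau(x)\geq\delta$. The $d$ cyclic permutations of $x$ add up to $(\one\cdot x)\one$. By symmetry, FKG and monotonicity, $\tau(-k\one)\geq\delta^d$ for all $k$. So $\cC_0^*=\Z^d$ with positive probability, and hence almost surely. Since $p_c\leq\tilde p_c(0)$, this proves that $p_c=\tilde p_c(0)$ and that $\cC_0^*=\Z^d$ at $p_c$.

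The function $\tilde p_c$ is non-decreasing. It is right-continuous because $\{(p,\eta):\kappa(p,\eta)>0\}$ is open. For left-continuity, let $\eta>0$ and $0<p<p':=\tilde p_c(\eta)$. For some $\sigma$ and $\delta>0$ there are points $x$ with $u_\sigma\cdot x\to-\infty$ and $\PP_{p'}(0\to x)>2\delta$. Fix such an $x$, and take $L$ so large that $x\in\V$ and $\tau_\V(x)\geq2\delta$ at $p'$. Put $m:=\|x^-\|_1\geq c\|x\|_1$ and $t:=\lfloor\delta(p'-p)m\rfloor$.

By Lemma \ref{lem:piv} and Russo's inequality \cite[Section 2.4]{Grimmett}, for almost every $q$,
\[
\frac{d}{dq}\sum_{i=1}^t\tau_\V(x-ie_1)\geq m\big(\tau_\V(x)-\tau_\V(x-te_1)\big).
\]
The sum is non-decreasing in $q$ and lies in $[0,t]$. Integration gives
\[
t\geq(p'-p)m\big(2\delta-\PP_p(0\to x-te_1)\big),
\]
so $\PP_p(0\to x-te_1)\geq\delta$. As $t$ is of order $\|x\|_1$, the heights of the points $x-te_1$ tend to $-\infty$ for every direction close enough to $u_\sigma$. Hence $\kappa(p,\eta')=0$, that is, $\tilde p_c(\eta')\geq p$, for all $\eta'$ close to $\eta$.
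\end{proof}

\end{document}
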